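\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\WWW}{\mathcal{W}}
\newcommand{\hT}{\hat{\mathcal{T}}}
\newcommand{\Mf}{\MMM^f(X)}
\newcommand{\Mfa}{\MMM^f_\alpha(X)}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\Mid}{\,\Big|\,}
\newcommand{\cE}{\textbf{(E)}}
\newcommand{\cQ}{\textbf{(Q)}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
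\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Ergodic measures of full pressure]{Ergodic measures of full pressure on simultaneous level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The conditional variational principle expresses the topological pressure of a level set of ergodic ratios as a supremum over the ergodic probability measures carried by that set. Even for a full shift the supremum need not be attained, and at the boundary of the spectrum there may be no such measures at all. We show that both defects disappear when $\sigma$-finite measures are admitted.

For an expansive system with a dense subspace of potentials having unique equilibrium states, the level set of each value in the spectrum carries a conservative ergodic invariant measure of full pressure. This measure can be taken as close to finite as one wishes, in the sense that its wandering rate grows arbitrarily slowly. No sign condition on the denominators is needed, and there is a corresponding result for sets of divergence points. Among all systems of finite entropy, we characterise those for which the principle holds in this form.
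\end{abstract}

\maketitle

\section{Introduction}

The multifractal analysis of a continuous map $f$ of a compact metric space $X$ asks two questions about each level set of an asymptotic quantity~\cite{BPS97,Pe97}:
\begin{enumerate}
\item how large the set is, in terms of entropy, pressure or dimension;
\item whether it carries a \emph{full measure}, that is, an ergodic invariant measure whose size equals that of the set.
\end{enumerate}
This paper concerns the second question. Given $\Phi=(\ph_1,\dots,\ph_d)$ and $\Psi=(\psi_1,\dots,\psi_d)$ in $C(X)^d$, write $S_n\ph=\sum_{j<n}\ph\circ f^j$ and
\[
K(\alpha)=\Big\{x\in X \Mid \lim_{n\to\infty}\frac{S_n\ph_i(x)}{S_n\psi_i(x)}=\alpha_i\text{ for all }i\Big\}.
\]
Let $\Mf$ be the set of invariant probability measures, and let $h(\mu)$ denote entropy. Let $\Mfa$ consist of those $\mu\in\Mf$ with $\int\ph_i\,d\mu=\alpha_i\int\psi_i\,d\mu$ for all $i$. Let $I(\Phi,\Psi)$ be the set of $\alpha\in\RR^d$ for which some $\mu\in\Mfa$ has $\int\psi_i\,d\mu\ne0$ for all $i$.

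Barreira, Saussol and Schmeling~\cite{BSS02} found full measures for $\alpha$ in the interior of $I(\Phi,\Psi)$ when entropy is upper semi-continuous, $\psi_i>0$, and all linear combinations of the $\ph_i$ and $\psi_i$ have unique equilibrium states. Climenhaga extended their formula to all continuous functions satisfying the following condition.
\begin{description}
\item[(Q)] For all $\mu\in\Mf$ and all $i$ we have $\int\psi_i\,d\mu\ge0$, and the integrals $\int\ph_i\,d\mu$ and $\int\psi_i\,d\mu$ do not both vanish.
\end{description}

\begin{theorem}[\cite{Cl13}]\label{thm:Cl}
Suppose that $\htop(f)<\infty$, that the entropy map is upper semi-continuous, and that all potentials in some dense subspace of $C(X)$ have unique equilibrium states. If $\Phi,\Psi$ satisfy \cQ\ and $\alpha$ is in the interior of $I(\Phi,\Psi)$, then
\begin{align*}
\htop K(\alpha)&=\inf_{q\in\RR^d}P\Big(\sum_i q_i(\ph_i-\alpha_i\psi_i)\Big)=\sup\{h(\mu)\mid\mu\in\Mfa\}\\
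&=\sup\{h(\mu)\mid \mu\in\Mf,\ \mu(K(\alpha))=1\}.
\end{align*}
\end{theorem}

The main theorem of~\cite{Cl13} is the version of this statement for topological pressure and for compact sets of interior values of $\alpha$. It does not produce a full measure, and in general there is no full probability measure. On a full shift the last supremum, in its version for pressure, can fail to be attained for every interior $\alpha$, and for $\alpha$ on the boundary it can be a supremum over the empty set (\S\ref{sec:shift}).

We recover the missing measures by allowing infinite mass. For a conservative ergodic $\sigma$-finite invariant measure $m$, let $\htop(m)$ be the infimum of the topological entropies of the conull Borel sets. This is $h(m)$ when $m$ is a probability measure. The \emph{wandering rate} of a set $F$ with $0<m(F)<\infty$ is the sequence $m(F\cup f^{-1}F\cup\dots\cup f^{-(n-1)}F)$. It is bounded exactly when $m$ is finite.

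\begin{thma}\label{thm:A}
Suppose that $f$ is expansive, or more generally asymptotically $h$-expansive, and that all potentials in some dense subspace of $C(X)$ have unique equilibrium states. Let $\Phi,\Psi\in C(X)^d$ be arbitrary, and let $r_n\to\infty$. Then for every $\alpha\in I(\Phi,\Psi)$,
\begin{align*}
\htop K(\alpha)&=\inf_{q\in\RR^d}P\Big(\sum_i q_i(\ph_i-\alpha_i\psi_i)\Big)=\max\{h(\mu)\mid\mu\in\Mfa\}\\
&=\max_m\ \htop(m),
\end{align*}
where $m$ ranges over the conservative ergodic $\sigma$-finite invariant measures that are carried by $K(\alpha)$ and have a set with wandering rate $O(r_n)$.
\end{thma}

This goes beyond Theorem~\ref{thm:Cl} in three respects.
\begin{enumerate}
\item The supremum over measures on the level set is attained, by an ergodic measure. The bound on the wandering rate is best possible, since $O(1)$ would force $m$ to be finite.
\item The principle holds on all of $I(\Phi,\Psi)$, including the boundary.
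\item Condition \cQ\ is removed. The denominators may change sign, and the maximising measure in $\Mfa$ may give the ratio $0/0$.
\end{enumerate}

The \emph{size} of level sets of Birkhoff averages, boundary values included, has long been known under forms of the specification property~\cite{TV03,Ol03,PS07}; see~\cite{LTY25} for a recent extension. Those proofs build Cantor sets and do not give invariant measures on the level sets. Recent work on ergodic measures with prescribed averages, such as~\cite{HLTYZ26,Ho26}, concerns probability measures. Infinite ergodic measures carried by sets of divergence points are familiar for maps with several indifferent fixed points~\cite{ATZ05}. We know of no earlier result giving the last equality of Theorem~\ref{thm:A}, even for a full shift.

Theorem~\ref{thm:A} is a special case of our main result, Theorem~\ref{thm:main}, which treats pressure and arbitrary subsets of $I(\Phi,\Psi)$. There the assumptions on $f$ are replaced by a single condition \cE, which says that ergodic measures are entropy dense at a fixed scale. This condition holds, for instance, for every system of finite entropy with specification, whether or not entropy is upper semi-continuous. Three further results complete the picture.
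\begin{enumerate}
\item Condition \cE\ is also \emph{necessary} for the conclusion (Theorem~\ref{thm:converse}).
\item The hypotheses of Theorem~\ref{thm:Cl} alone do not imply \cE. In \S\ref{sec:hidden} we give a system that satisfies them, for which both attainment and the boundary formula fail. So expansiveness cannot simply be deleted from Theorem~\ref{thm:A}.
\item Full measures also exist on sets where the ratios diverge in a prescribed way (Theorem~\ref{thm:div}). These sets carry no invariant probability measure, and were left aside in~\cite{Cl13} for that reason.
\end{enumerate}

The proof does not glue orbits. We regard an ergodic measure together with a set of finite measure as a point of a Polish space, by recording return times. Given such a pair, we add a large multiple of a second ergodic measure and approximate the sum by an ergodic measure. This barely moves the point in the Polish space, but it lets us prescribe the statistics at long times. The full measure is the limit of infinitely many such steps.

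Section~\ref{sec:defs} states the results, Section~\ref{sec:app} contains an application and the examples, and Section~\ref{sec:pfs} contains the proofs.

\section{Definitions and results}\label{sec:defs}

Throughout, $X$ is a compact metric space and $f\colon X\to X$ is continuous with $\htop(f)<\infty$. We write $\MMM(X)$ for the Borel probability measures on $X$. We metrise it by
\[
D(\mu,\nu)=\sum_{l\ge1}2^{-l}\Big|\int\phi_l\,d\mu-\int\phi_l\,d\nu\Big|,
\]
where $(\phi_l)$ is dense in the unit ball of $C(X)$. Let $\EEE_n(x)=\frac1n\sum_{j<n}\delta_{f^jx}$, let $V(x)$ be the set of limit points of this sequence, and let $G_\mu=\{x\mid V(x)=\{\mu\}\}$. The segment joining two measures is $[\mu,\nu]$, and $\sup\emptyset=-\infty$.

\subsection{Topological pressure}

Let $B(x,n,\eps)$ be the set of $y$ with $d(f^jx,f^jy)<\eps$ for $0\le j<n$, and define $\bar B(x,n,\eps)$ in the same way with $\le\eps$. For $Z\subset X$ and $\xi\in C(X)$, consider
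\[
\lim_{N\to\infty}\ \inf\sum_i\exp\big(-n_is+S_{n_i}\xi(x_i)\big),
\]
the infimum being over countable covers of $Z$ by balls $B(x_i,n_i,\eps)$ with $x_i\in Z$ and $n_i\ge N$. Let $P_Z(\xi,\eps)$ be the value of $s$ at which this quantity drops from $\infty$ to $0$. The pressure on $Z$ is $P_Z(\xi)=\lim_{\eps\to0}P_Z(\xi,\eps)$, and we write $\htop Z=P_Z(0)$ and $P=P_X$. Pressure is monotone in $Z$ and countably stable, and $\htop(f^{-1}Z)\le\htop Z$; see~\cite{Bo73,Pe97}.

\subsection{Infinite invariant measures}

A non-zero $\sigma$-finite invariant Borel measure $m$ is \emph{conservative and ergodic} if almost every orbit visits each set of positive measure infinitely often. If $0<m(F)<\infty$ and $\tau$ is the first return time to $F$, then the first return map $f_F$ preserves $m|_F$ and is ergodic. The wandering rate of $F$ is
\begin{equation}\label{eqn:w}
w_n(m,F)=m\Big(\bigcup_{j<n}f^{-j}F\Big)=\int_F\min(\tau,n)\,dm;
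\end{equation}
see~\cite{Aa97} for these facts.

A \emph{rate} is a positive sequence $r=(r_n)$ with $r_n\to\infty$. Let $\WWW_r(Z)$ be the set of conservative ergodic $\sigma$-finite invariant measures $m$ that are carried by $Z$ and satisfy $w_n(m,F)=O(r_n)$ for some $F$ with $0<m(F)<\infty$. It contains the ergodic probability measures carried by $Z$. As in~\cite{Pe97}, the pressure of a measure is
\[
P_m(\xi)=\inf\{P_Z(\xi)\mid Z\text{ Borel},\ m(X\setminus Z)=0\}.
\]
For an ergodic probability measure this equals $h(m)+\int\xi\,dm$.

\subsection{Multifractal decompositions and spectra}

Consider the points $x$ for which the vectors $\AAA_n(x)=(S_n\ph_i(x)/S_n\psi_i(x))_{i=1}^d$ are defined and bounded for large $n$. Let $\AAA_\infty(x)$ be the set of their limit points. For $A\subset\RR^d$, let $K(A)$ be the set of such $x$ with $\AAA_\infty(x)\subset A$, and let $K'(A)$ be the set of those with $\AAA_\infty(x)=A$. In the notation of~\cite{Cl13}, put
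\begin{align*}
\hT(\alpha,\xi)&=\sup\Big\{h(\mu)+\int\xi\,d\mu\Mid\mu\in\Mfa\Big\},\\
\SSS(\alpha,\xi)&=\inf_{q\in\RR^d}P\Big(\xi+\sum_iq_i(\ph_i-\alpha_i\psi_i)\Big).
\end{align*}

\subsection{Entropy density at a fixed scale}

For an ergodic $\nu\in\Mf$, let
\[
h(\nu,\eps)=\int\liminf_{n\to\infty}-\frac1n\log\nu(B(x,n,\eps))\,d\nu(x).
\]
By the Brin--Katok theorem~\cite{BK83}, $h(\nu,\eps)$ increases to $h(\nu)$ as $\eps\to0$. Below, $\limsup_{\nu\to\mu}$ is taken over ergodic probability measures $\nu$, with $\nu=\mu$ allowed. Ergodic measures are \emph{entropy dense} if $\limsup_{\nu\to\mu}h(\nu)\ge h(\mu)$ for every $\mu\in\Mf$. Our condition takes the two limits in the other order.
\begin{description}
\item[(E)] For every $\mu\in\Mf$ we have $\displaystyle\lim_{\eps\to0}\limsup_{\nu\to\mu}h(\nu,\eps)=h(\mu)$.
\end{description}

We use the following theorem of Comman~\cite[Corollary 1]{Co17}. When entropy is finite and upper semi-continuous, a dense subspace of potentials with unique equilibrium states exists if and only if ergodic measures are entropy dense and the measure of maximal entropy is unique.

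The map $f$ is \emph{asymptotically $h$-expansive} if for each $\eta>0$ there is $\eps>0$ with the following property: for each $\delta>0$ and all large $n$, every ball $B(x,n,\eps)$ is covered by at most $e^{n\eta}$ balls $B(y,n,\delta)$. This implies that entropy is upper semi-continuous~\cite{Mi76}. It holds for expansive maps and for $C^\infty$ maps~\cite{Bu97}.

The \emph{approximate product property}~\cite{PS05} is the following weak form of specification. For each $\delta>0$, all large $n$, and each sequence $(x_i)_{i\ge0}$ in $X$, there are $x\in X$ and times $t_0=0$, $n\le t_{i+1}-t_i\le(1+\delta)n$, such that for every $i$ the inequality $d(f^{t_i+j}x,f^jx_i)>\delta$ holds for at most $\delta n$ values of $j\in[0,n)$.

\begin{proposition}\label{prop:E}
Condition \cE\ holds in each of the following cases:
\begin{enumerate}
\item $f$ is asymptotically $h$-expansive and ergodic measures are entropy dense;
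\item $f$ has the approximate product property.
\end{enumerate}
\end{proposition}

\subsection{Results}

\begin{thma}\label{thm:main}
Suppose that $(X,f)$ satisfies \cE. Let $\Phi,\Psi\in C(X)^d$ be arbitrary, and let $r$ be a rate. For every $\alpha\in I(\Phi,\Psi)$ and every $\mu\in\Mfa$, there is $m\in\WWW_r(K(\alpha)\cap G_\mu)$ such that
\begin{equation}\label{eqn:rep}
P_m(\xi)=h(\mu)+\int\xi\,d\mu\quad\text{for all }\xi\in C(X).
\end{equation}
Consequently, for all $\alpha\in I(\Phi,\Psi)$, $A\subset I(\Phi,\Psi)$ and $\xi\in C(X)$,
\begin{align}
P_{K(\alpha)}(\xi)&=\hT(\alpha,\xi)=\sup\{P_m(\xi)\mid m\in\WWW_r(K(\alpha))\},\label{eqn:main}\\
P_{K(A)}(\xi)&=\sup_{\alpha\in A}P_{K(\alpha)}(\xi).\label{eqn:mainA}
\end{align}
The supremum in~\eqref{eqn:main} is attained if and only if the one defining $\hT(\alpha,\xi)$ is attained. If entropy is upper semi-continuous, then both are attained, and $\hT(\alpha,\xi)=\SSS(\alpha,\xi)$.
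\end{thma}

Theorem~\ref{thm:A} follows by taking $\xi=0$ and using Comman's theorem and Proposition~\ref{prop:E}. Taking $\psi_i\equiv1$ shows that \emph{every} invariant probability measure $\mu$ has an ergodic $\sigma$-finite counterpart whose typical points are generic for $\mu$ and whose pressure is given by~\eqref{eqn:rep}.

\begin{remark}
When entropy is upper semi-continuous and $A$ is compact, the general inequalities of~\cite[\S2.4]{Cl13} place the two coarse spectra defined there between $P_{K(A)}(\xi)$ and $\sup_A\SSS(\cdot,\xi)$. So these spectra also agree with~\eqref{eqn:mainA}.
\end{remark}

\begin{remark}
Under \cQ, the set $K(\alpha)$ is empty for $\alpha\notin I(\Phi,\Psi)$. Without \cQ, the formula need not extend to such $\alpha$. For example, if $d=1$ and $\ph=\psi$ has integral zero for some invariant measure, then $\Mfa$ is non-empty for all $\alpha$, while $K(\alpha)=\emptyset$ for $\alpha\ne1$.
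\end{remark}

The hypothesis of Theorem~\ref{thm:main} cannot be weakened.

\begin{thma}\label{thm:converse}
Suppose that the second equality in~\eqref{eqn:main} holds for $d=2$, $\Psi=(1,1)$ and $\xi=0$, for all $\Phi$, all $\alpha\in I(\Phi,\Psi)$ and all rates $r$. Then $(X,f)$ satisfies \cE.
\end{thma}

\begin{remark}\label{rmk:dense}
Even so, part of Theorem~\ref{thm:main} survives under the hypotheses of Theorem~\ref{thm:Cl} alone. The proof that $\WWW_r(K(\alpha)\cap G_\mu)$ is non-empty uses only that the ergodic measures are dense in $\Mf$.
\end{remark}

The last result concerns divergence points. Under specification-like hypotheses the entropy of $K'(A)$ was computed in~\cite{Ol03,PS07}; the new content is again the measure.

\begin{thma}\label{thm:div}
Suppose that $f$ is asymptotically $h$-expansive and that ergodic measures are entropy dense. Let $\Phi,\Psi$ satisfy \cQ, and let $A\subset I(\Phi,\Psi)$ be non-empty, compact and connected. For every $\xi\in C(X)$ and every rate $r$ there is $m\in\WWW_r(K'(A))$ with
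\[
P_m(\xi)=P_{K'(A)}(\xi)=\inf_{\alpha\in A}\SSS(\alpha,\xi).
\]
\end{thma}

\section{Examples and applications}\label{sec:app}

\subsection{Measures of full $u$-dimension}

Let $u\in C(X)$ be positive. The $u$-dimension $\dim_uZ$ of a non-empty set~\cite{BS00} is the unique zero of the decreasing function $t\mapsto P_Z(-tu)$. Let $\dim_um$ be the infimum of $\dim_uZ$ over conull Borel sets $Z$.

\begin{corollary}
Suppose that \cE\ holds and that entropy is upper semi-continuous. For every $\alpha\in I(\Phi,\Psi)$ and every rate $r$ there is $m\in\WWW_r(K(\alpha))$ with
\[
\dim_um=\dim_uK(\alpha)=\max\Big\{\frac{h(\mu)}{\int u\,d\mu}\Mid\mu\in\Mfa\Big\}.
\]
\end{corollary}

Indeed, let $t$ be the maximum and let $\mu$ attain it. Theorem~\ref{thm:main} gives $m$ with $P_m(-tu)=0=P_{K(\alpha)}(-tu)$, and the claim follows.

On a transitive uniformly expanding conformal repeller of a $C^1$ map, the choice $u=\log\|Df\|$ gives Hausdorff dimension. Thus every non-empty simultaneous level set of Birkhoff averages and Lyapunov exponents on such a repeller carries an ergodic $\sigma$-finite invariant measure of full Hausdorff dimension.

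\subsection{Probability measures do not suffice}\label{sec:shift}

Let $\Sigma=(\{0,1\}^2)^\ZZ$ be the full shift on four symbols, and write its points as pairs $(x,w)$ of binary sequences. A \emph{run} is a maximal interval on which $x$ is constant. For $i=0,1$, let $\beta_i$ be the measure under which $x\equiv i$ and $w$ has the uniform Bernoulli distribution. All denominators in this section and the next are $1$.

First let $\ph_1=|x_1-x_0|$, $\ph_2=x_0$ and $\alpha=(0,\frac12)$. Every measure in $\MMM^f_\alpha(\Sigma)$ gives mass $\frac12$ to each of the invariant sets $\{x\equiv0\}$ and $\{x\equiv1\}$, so none is ergodic. Hence $K(\alpha)$ carries no invariant probability measure, although $\hT(\alpha,0)=\log2$.

Next let $d=1$ and $\ph=x_0$. In the spirit of Hofbauer's examples~\cite{Ho77}, put $\xi=-3/\sqrt L$, where $L\le\infty$ is the length of the run containing $0$. This function is continuous. Let $\nu$ be an ergodic measure under which $x$ is not constant. Put $c=\nu(x_{-1}\ne x_0)$, and let $E$ denote expectation conditioned on $x_{-1}\neq x_0$. Since $\sum_L1/(2L^2)<1$, Abramov's formula shows that the entropy of the process $x$ is at most
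\[
cE\log(2L^2)<3cE\sqrt L=-\int\xi\,d\nu .
\]
So $h(\nu)+\int\xi\,d\nu<\log2$, and the equilibrium states of $\xi$ form the segment $[\beta_0,\beta_1]$. For each $\alpha\in(0,1)$ we therefore have $\hT(\alpha,\xi)=\log2$, and the only maximiser is $(1-\alpha)\beta_0+\alpha\beta_1$. This measure gives no mass to $K(\alpha)$.

In both cases the full measure provided by Theorem~\ref{thm:main} is necessarily infinite.

\subsection{Entropy hidden at small scales}\label{sec:hidden}

We now build a system that has the same invariant measures and entropy function as $\Sigma$, but for which the conclusions of Theorem~\ref{thm:main} fail.

Put $k(L)=\max(1,\lfloor\frac12\log_2L\rfloor)$. Call two binary words of length $L$ equivalent if each block of length $k(L)$ occurs equally often in both. There are $e^{o(L)}$ classes. Choose one word in each class, and let $R(v)$ be the chosen word equivalent to $v$. Define $\pi(x,w)=(x,z,y)\in(\{0,1\}^2\times[0,1])^\ZZ$ as follows.
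\begin{itemize}
\item On a finite run $J$ of length $L$, put $z_J=R(w_J)$ and $y_J=w_J/L$.
\item On an infinite run $J$, put $z_J=w_J$ and $y_J=0$.
\end{itemize}
Then $X=\pi(\Sigma)$ is closed. Indeed, along a convergent sequence the data on each finite run of the limit are eventually constant, and $y$ tends to $0$ on each infinite run of the limit. Let $f$ be the shift on $X$. The map $\pi$ is a Borel conjugacy, so $\pi_*$ is an affine bijection between the spaces of invariant measures, and it preserves entropy.

We claim that $\pi_*$ is continuous. Define $\pi_M$ like $\pi$, except that $z=w$ on all runs longer than $M$. This map is continuous. Let $\phi$ be a continuous function of finitely many coordinates. Inside a run of length $L$, the sequence $x$ is constant, $y$ is at most $1/L$, and $R$ changes the number of occurrences of any fixed block by at most $k(L)$ once $L$ is large. So the Birkhoff sums of $\phi\circ\pi$ and $\phi\circ\pi_M$ differ only by a term $o(L)$ for each finite run of length $L>M$. It follows that $\int\phi\circ\pi_M\,d\mu\to\int\phi\circ\pi\,d\mu$ uniformly over invariant $\mu$, which proves the claim.

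Thus $\pi_*$ is a homeomorphism. On $X$, entropy is finite and upper semi-continuous, ergodic measures are entropy dense, and the measure of maximal entropy is unique. By Comman's theorem, $(X,f)$ satisfies the hypotheses of Theorem~\ref{thm:Cl}.

Take $\ph_1,\ph_2$ and $\alpha=(0,\frac12)$ as in \S\ref{sec:shift}, so that $\hT(\alpha,0)=\log2$. We claim that $\htop K(\alpha)=0$. For a point of $K(\alpha)$, only $o(n)$ runs meet $[0,n)$. The last of them has length $o(n)$, because the frequency of ones converges to $\frac12$. So for each $M$, all but $o(n)$ positions lie in runs that are longer than $M$ and contained in $[0,n)$.

Fix $\eps,\eta>0$ and take $M$ large. On such a run of length $L$, the coordinate $y$ is invisible at scale $\eps$, and there are at most $e^{\eta L}$ possibilities for $z$. The run boundaries and the remaining positions contribute $e^{o(n)}$ possibilities at this scale. Hence $K(\alpha)$ is a countable union of sets, each covered by $e^{2\eta n}$ balls $B(\cdot,n,\eps)$ for all large $n$. This proves the claim, so the boundary formula fails.

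Attainment fails in the interior as well. Take $\ph=x_0$ and $\xi$ as in \S\ref{sec:shift}, so that $P_{K(1/2)}(\xi)=\log2$ by the main theorem of~\cite{Cl13}. Suppose that a conservative ergodic $m$ on $K(\frac12)$ had $P_m(\xi)=\log2$. By Lemma~\ref{lem:press}(3) below, almost every point would be generic for the unique maximiser $\frac12\pi_*(\beta_0+\beta_1)$. Such points lie in the boundary level set just considered. Since $\xi\le0$, this gives $P_m(\xi)\le0$, a contradiction.

\section{Proofs}\label{sec:pfs}

\subsection{Entropy seen through a noisy observation}

To avoid boundaries of partitions we use partitions of unity, in a variant of Downarowicz's entropy with respect to a family of functions~\cite{Do05}.

A \emph{channel} is a finite family $p=(p_a)_{a\in\mathsf A}$ of non-negative continuous functions on $X$ with sum $1$. Its \emph{mesh} is the largest diameter of the sets $\{p_a>0\}$. It is \emph{positive} if every $p_a$ is positive. In that case we put
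\[
\omega_p(\eps)=\max\{|\log p_a(x)-\log p_a(y)|\mid a\in\mathsf A,\ d(x,y)\le\eps\},
\]
which tends to $0$ with $\eps$. The product $p\otimes q$ is the channel $(p_aq_b)_{a,b}$.

Given $\lambda\in\MMM(X)$, choose $x$ according to $\lambda$. Then choose symbols $a_0,a_1,\dots$ independently, with $a_j$ distributed according to $p(f^jx)$. Let $\tilde\lambda$ be the law of $(x,a)$, and let $\lambda^p$ be the law of $a$. Both depend affinely and continuously on $\lambda$, and the construction intertwines $f$ with $f\times\sigma$, where $\sigma$ is the shift. If $\lambda$ is ergodic then so is $\tilde\lambda$, being a factor of the product of $\lambda$ with an independent process.

Put $H_p=-\sum_ap_a\log p_a\in C(X)$. The mutual information between $x$ and $(a_0,\dots,a_{n-1})$ is
\begin{equation}\label{eqn:In}
I_n(\lambda)=H(a_0,\dots,a_{n-1})-\int S_nH_p\,d\lambda.
\end{equation}
For $\mu\in\Mf$, define
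\[
h^p(\mu)=\lim_{n\to\infty}\frac1nI_n(\mu)=h(\mu^p)-\int H_p\,d\mu.
\]

\begin{lemma}\label{lem:basic}
Let $p$ and $q$ be channels.
\begin{enumerate}
\item $h^p$ is bounded, affine and upper semi-continuous. In particular, its value at a barycentre is the average of its values.
\item $h^{p\otimes q}-h^p$ is non-negative and upper semi-continuous.
\item $h^p\le h$, and $h^p$ is a uniform limit of functions $h^{p'}$ with $p'$ positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the same properties of entropy on a full shift. In (2), observing more symbols does not decrease mutual information. By subadditivity, $h(\mu^{p\otimes q})-h(\mu^p)$ is the infimum over $n$ of the continuous functions $\frac1nH(b_0,\dots,b_{n-1}\mid a_0,\dots,a_{n-1})$, where $a$ and $b$ are the two outputs.

For (3), note that $h^{p'}$ also makes sense for a Borel partition of unity $p'$. If $p'$ is uniformly close to $p$, the two outputs can be coupled to differ at each time with small probability. By Fano's inequality, $h^{p'}$ is then uniformly close to $h^p$. Taking $p'=(1-t)p+t/|\mathsf A|$ proves the second claim. If instead $p'$ is constant on the atoms of a finite partition, then the output depends on $x$ only through its itinerary, so $h^{p'}\le h$. This proves the first claim.
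\end{proof}

\begin{lemma}\label{lem:M}
Let $q$ have mesh less than $\eps$. Let $\lambda_i\in\MMM(X)$ and $n_i\to\infty$ satisfy $\lambda_i(B(x,n_i,\eps))\le e^{-n_is_i}$ for all $x\in X$. If $\frac1{n_i}\sum_{j<n_i}f^j_*\lambda_i\to\theta$, then $h^q(\theta)\ge\limsup_i s_i$.
\end{lemma}

\begin{proof}
The first $n_i$ symbols of the output confine $x$ to a ball $B(y,n_i,\eps)$. So the conditional law of $x$ has relative entropy at least $n_is_i$ with respect to $\lambda_i$. Averaging gives $I_{n_i}(\lambda_i)\ge n_is_i$. Misiurewicz's argument for the variational principle~\cite[proof of Theorem 8.6]{Wa82}, applied to the measures $\lambda_i^q$, gives $h(\theta^q)\ge\limsup_i\frac1{n_i}H(a_0,\dots,a_{n_i-1})$. Now use~\eqref{eqn:In} and the continuity of $H_q$.
\end{proof}

In the other direction, let $p$ be positive. Restricting the integral that defines the measure of a cylinder to a Bowen ball gives, for all $\lambda$, $x$ and $a$,
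\begin{equation}\label{eqn:ball}
\lambda(\bar B(x,n,\eps))\le e^{n\omega_p(\eps)}\,\frac{\lambda^p[a_0\dots a_{n-1}]}{\prod_{j<n}p_{a_j}(f^jx)}.
\end{equation}

\begin{lemma}\label{lem:compare}
\begin{enumerate}
\item Let $\nu$ be ergodic. If $q$ has mesh less than $\eps/2$, then $h^q(\nu)\ge h(\nu,\eps)$. If $p$ is positive, then $h(\nu,\eps)\ge h^p(\nu)-\omega_p(\eps)$.
\item $\sup_ph^p(\mu)=h(\mu)$ for every $\mu\in\Mf$.
\item If $f$ is asymptotically $h$-expansive, then for each $\eta>0$ there is a channel $q$ with $h^q\ge h-\eta$ on $\Mf$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $s<h(\nu,\eps)$, there is a set $R$ of positive measure on which $\nu(B(y,n,\eps))\le e^{-ns}$ for all $n$ beyond some $N$. Let $\lambda=\nu(\cdot\mid R)$. Then $\lambda(B(x,n,\eps/2))\le e^{-ns}/\nu(R)$ for all $x$ and $n\geq N$, and the averages of $f^j_*\lambda$ converge to $\nu$. Lemma~\ref{lem:M} gives $h^q(\nu)\ge s$. The second claim follows from~\eqref{eqn:ball} by the Shannon--McMillan--Breiman theorem and Birkhoff's theorem.

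(2) Let the mesh of $q$ tend to $0$ along a sequence. Then $h^q(\nu)\to h(\nu)$ for ergodic $\nu$, by (1) and the Brin--Katok theorem. Integrate over the ergodic decomposition.

(3) Let $\eps$ correspond to $\eta$ in the definition of asymptotic $h$-expansiveness, and let $q$ have mesh less than $\eps$. Given an ergodic $\nu$ and $s<h(\nu)$, choose $\delta$ with $s<h(\nu,2\delta)$. Take $R$ and $\lambda$ as in (1), at scale $2\delta$. Then $\lambda(B(x,n,\eps))\le e^{n\eta}e^{-ns}/\nu(R)$ for all $x$ and large $n$. So $h^q(\nu)\ge s-\eta$ by Lemma~\ref{lem:M}. Integrate as before.
\end{proof}

Put $h^p_E(\mu)=\limsup_{\nu\to\mu}h^p(\nu)$, over ergodic $\nu$. Then $h^p_E\le h^p\le h$. By Lemmas~\ref{lem:basic}(3) and~\ref{lem:compare}(1),
\begin{equation}\label{eqn:Ep}
\text{\cE\ holds at $\mu$ if and only if }\ \sup_ph_E^p(\mu)=h(\mu).
\end{equation}
The next lemma turns this approximate statement into an exact one.

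\begin{lemma}\label{lem:exact}
Suppose that \cE\ holds at the midpoint of every pair of distinct ergodic measures. Then for every $\mu\in\Mf$ and all channels $p_1,\dots,p_k$, there are ergodic $\nu^i\to\mu$ with $h^{p_j}(\nu^i)\to h^{p_j}(\mu)$ for each $j$. In particular, \cE\ holds.
\end{lemma}

\begin{proof}
Fix a channel $q$, and suppose first that \cE\ holds at $\mu$. Given $\eta>0$, choose $p$ and ergodic $\nu^i\to\mu$ with $h^p(\nu^i)\ge h(\mu)-\eta$. By Lemma~\ref{lem:basic},
\[
\liminf_ih^q(\nu^i)\ge\liminf_ih^{p\otimes q}(\nu^i)-\big(h^{p\otimes q}(\mu)-h^q(\mu)\big)\ge h^q(\mu)-\eta .
\]
Hence $h^q_E(\mu)=h^q(\mu)$.

Let $\Gamma\subset\Mf\times\RR$ be the closure of $\{(\nu,h^q(\nu))\mid\nu\text{ ergodic}\}$. We have shown that $\Gamma$ contains the midpoint of any two of these points. Being closed, it is therefore convex. By the ergodic decomposition it contains $(\mu,h^q(\mu))$ for every $\mu\in\Mf$.

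Apply this to $q=p_1\otimes\dots\otimes p_k$. For each $j$, the function $h^q$ is the sum of the upper semi-continuous functions $h^{p_j}$ and $h^q-h^{p_j}$. So convergence of $h^q$ forces convergence of $h^{p_j}$. The last claim follows from~\eqref{eqn:Ep} and Lemma~\ref{lem:compare}(2).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:E}}

Case (1) is immediate from~\eqref{eqn:Ep} and Lemma~\ref{lem:compare}(3).

For case (2) we follow the proof of entropy density in~\cite{PS05}, keeping track of the scale. By Lemma~\ref{lem:exact} we may assume that $\mu=\frac12(\nu_0+\nu_1)$ with $\nu_0,\nu_1$ ergodic. Fix $s_i<h(\nu_i)$ and put $s=\frac12(s_0+s_1)$.

By~\cite[Proposition 2.1]{PS05}, there are $\delta^*,\eps^*>0$ with the following property. For any neighbourhood $U_i$ of $\nu_i$ and all large $n$, there is a finite set $\Gamma_i\subset\{x\mid\EEE_n(x)\in U_i\}$ with $|\Gamma_i|\ge e^{ns_i}$, any two points of which have orbits more than $\eps^*$ apart for at least $\delta^*n$ of the first $n$ times.

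Fix a channel $q$ of mesh less than $\eps^*/6$, and let $U$ be any closed ball about $\mu$. Take $\delta<\min(\delta^*/2,\eps^*/3)$ and $U_0,U_1$ small, and take $n$ large. Trace each sequence $(x_i)$ with $x_i\in\Gamma_{i\bmod2}$ by the approximate product property. For a suitable fixed $M$, every tracing point $x$ satisfies $\EEE_M(f^jx)\in U$ for all $j\ge0$.

Among the choices of $x_0,\dots,x_{2K-1}$, each extended in some way to a sequence, at least $e^{2Kns}(n+1)^{-2K}$ give the same times $t_1,\dots,t_{2K}$. The corresponding tracing points are $(t_{2K},\eps^*/3)$-separated, and $t_{2K}\le2Kn(1+\delta)$. Apply Lemma~\ref{lem:M} to the uniform measures on these points as $K\to\infty$. We obtain an invariant measure $\theta$, carried by $\{x\mid\EEE_M(x)\in U\}$, with
\[
h^q(\theta)\ge\frac{s-\frac1n\log(n+1)}{1+\delta}.
\]
Almost every ergodic component $\nu=\int\EEE_M\,d\nu$ of $\theta$ lies in $U$, and one of these has $h^q(\nu)\ge h^q(\theta)$. Since $q$ does not depend on $U$, $\delta$ or $n$, we get $h^q_E(\mu)\ge s$. Now use~\eqref{eqn:Ep}.\qed

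\subsection{Bounds for the pressure}

The following estimates are standard in substance; compare~\cite{Bo73,Pe97,PS07}.

\begin{lemma}\label{lem:press}
\begin{enumerate}
\item If for each $x\in Z$ some $\mu\in V(x)$ has $h(\mu)+\int\xi\,d\mu\le t$, then $P_Z(\xi)\le t$.
\item Let $\lambda\in\MMM(X)$ and $\eps>0$. Suppose that for $\lambda$-almost every $x$,
\[
\liminf_{n\to\infty}\tfrac1n\big(S_n\xi(x)-\log\lambda(B(x,n,\eps))\big)\ge s.
\]
Then $P_Z(\xi)\ge s$ for every Borel set $Z$ with $\lambda(Z)>0$.
\item If $m$ is conservative and ergodic, then $V(x)$ equals a fixed set $V$ almost everywhere, and $P_m(\xi)\le\inf_{\mu\in V}(h(\mu)+\int\xi\,d\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $\eps,\eta>0$. Each $\mu\in\Mf$ has an open neighbourhood $U_\mu\subset\MMM(X)$ such that, for large $n$, every $(n,\eps)$-separated subset of $\{x\mid\EEE_n(x)\in U_\mu\}$ has at most $e^{n(h(\mu)+\eta)}$ points. Otherwise Lemma~\ref{lem:M}, applied to uniform measures on separated sets, would give $h^q(\mu)\ge h(\mu)+\eta$ for a channel of small mesh. Shrink $U_\mu$ so that the integral of $\xi$ varies by less than $\eta$ on it.

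Countably many of the sets $U_\mu$ with $h(\mu)+\int\xi\,d\mu\le t$ cover all measures with this property. Each $x\in Z$ has $\EEE_n(x)$ in one of them for infinitely many $n$. For a fixed $U_\mu$, cover these points using a maximal separated subset of $\{x\in Z\mid\EEE_n(x)\in U_\mu\}$ for each $n\ge N$. With $s=t+3\eta$, the sum defining pressure is at most $\sum_{n\ge N}e^{-n\eta}$. Hence $P_Z(\xi,\eps)\le t+3\eta$.

(2) Given $s'<s$, choose $N$ and $Z'\subset Z$ of positive measure such that $\lambda(B(x,n,\eps))\le e^{-ns'+S_n\xi(x)}$ for $x\in Z'$ and $n\ge N$. Every admissible cover of $Z'$ at this or a smaller scale then has sum at least $\lambda(Z')$.

(3) The map $x\mapsto V(x)$ is Borel and invariant, so it is almost everywhere constant. Apply (1).
\end{proof}

If $\AAA_n(x)\to\alpha$ along a subsequence, then $\frac1nS_n(\ph_i-\alpha_i\psi_i)(x)\to0$ along that subsequence. Thus $V(x)$ meets $\Mfa$ whenever $\alpha\in\AAA_\infty(x)$, and $V(x)\subset\Mfa$ for $x\in K(\alpha)$. By Lemma~\ref{lem:press}(1),
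\begin{equation}\label{eqn:upper}
P_{K(A)}(\xi)\le\sup_{\alpha\in A}\hT(\alpha,\xi),\qquad P_{K'(A)}(\xi)\le\inf_{\alpha\in A}\hT(\alpha,\xi).
\end{equation}

\subsection{A Polish space of infinite measures}

Let $Y=X\times\NN^{\{0,1,\dots\}}$, where $\NN=\{1,2,\dots\}$. Define the continuous map $T\colon Y\to Y$ by $T(x,t)=(f^{t_0}x,\sigma t)$. For a probability measure $\ell$ on $Y$ and $j\ge0$, let $\kappa_j$ be the image of $\ell|_{\{t_0>j\}}$ under $(x,t)\mapsto f^jx$. Let $\LLL$ be the set of ergodic $T$-invariant probability measures $\ell$ with $\kappa_0\perp\kappa_j$ for all $j\ge1$, equipped with the topology of weak convergence.

Suppose that $m$ is conservative and ergodic and that $0<m(F)<\infty$. Let $\ell(m,F)$ be the joint law of $x$ and the successive gaps between its visits to $F$, when $x$ has law $m|_F/m(F)$. Then $\ell(m,F)\in\LLL$.

\begin{lemma}\label{lem:polish}
The space $\LLL$ is completely metrisable. Each $\ell\in\LLL$ equals $\ell(m,F)$, where $m=\sum_{j\ge0}\kappa_j$ is a conservative ergodic $\sigma$-finite invariant measure and $F$ is a Borel set with $m|_F=\kappa_0$. The measure $\kappa_0$ and the numbers $w_n(m,F)$ depend continuously on $\ell$.
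\end{lemma}

\begin{proof}
The ergodic measures form a $G_\delta$ subset of the Polish space of probability measures on $Y$~\cite{Pa61}. Indeed, an invariant $\ell$ is ergodic exactly when the upper semi-continuous functions $\inf_n\int|\frac1nS_n\phi-\int\phi\,d\ell|\,d\ell$ vanish for $\phi$ in a suitable countable family of bounded continuous functions.

Each $\kappa_j$ depends continuously on $\ell$. The relation $\kappa_0\perp\kappa_j$ says that the upper semi-continuous function
\[
\inf\Big\{\int(1-\phi)\,d\kappa_0+\int\phi\,d\kappa_j\Mid\phi\in C(X),\ 0\le\phi\le1\Big\}
\]
vanishes. So $\LLL$ is a $G_\delta$ set, and hence completely metrisable.

Given $\ell\in\LLL$, choose a Borel set $F$ with $\kappa_0(F)=1$ and $\kappa_j(F)=0$ for all $j\ge1$. Almost surely $x\in F$ and $f^jx\notin F$ for $0<j<t_0$. By invariance, also $f^{t_0}x\in F$. So $t_0$ is the first return time to $F$, and by invariance again $t$ is the sequence of gaps between visits. In particular, $\kappa_0$ is invariant and ergodic for $f_F$.

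The Kakutani tower over $(F,f_F,\kappa_0)$ with height $t_0$ is conservative and ergodic. The map $(x,j)\mapsto f^jx$ intertwines it with $f$ and sends the tower measure to $m$. The preimage of $F$ is the base, so $m|_F=\kappa_0$. The sets $f^{-j}F$ have measure $1$ and cover almost all of $X$, so $m$ is $\sigma$-finite. It inherits invariance, conservativity and ergodicity from the tower. Finally, $w_n(m,F)=\int\min(t_0,n)\,d\ell$ by~\eqref{eqn:w}.
\end{proof}

The next lemma says that adding a singular measure is invisible in $\LLL$.

\begin{lemma}\label{lem:transfer}
Let $\nu\ne\rho$ be ergodic probability measures, let $\nu(F)>0$, and let $0<\beta<1$. Suppose that ergodic probability measures $\nu^i$ converge to $\theta=\beta\nu+(1-\beta)\rho$. Then there are Borel sets $F^i$ with
\[
\nu^i(F^i)\to\beta\nu(F)\qquad\text{and}\qquad\ell(\nu^i,F^i)\to\ell(\nu,F).
\]
\end{lemma}

\begin{proof}
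Replacing $F$ by $F\cap G_\nu$, we may assume that $\rho(F)=0$. For a set $E$ and a finite word $t$ over $\NN$, possibly empty, let $E[t]$ be the set of points of $E$ whose first gaps between visits to $E$ are given by $t$. This is a finite Boolean combination of the sets $f^{-j}E$.

Choose sets $E_k$ with $\theta(\partial E_k)=0$ and $\theta(E_k\triangle F)\to0$. By invariance, $\theta(\partial(E_k[t]))=0$ and $\theta(E_k[t]\triangle F[t])\to0$. So for every $\phi\in C(X)$,
\[
\lim_{k\to\infty}\lim_{i\to\infty}\int_{E_k[t]}\phi\,d\nu^i=\int_{F[t]}\phi\,d\theta=\beta\int_{F[t]}\phi\,d\nu .
\]
Put $F^i=E_{k(i)}$, where $k(i)\to\infty$ slowly enough that this convergence persists for all $t$ and for $\phi=1,\phi_1,\phi_2,\dots$. The empty word gives the first claim. The second follows because products of a function in $C(X)$ with the indicator of a cylinder determine weak convergence of probability measures on $Y$.
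\end{proof}

\subsection{A uniform ergodic theorem}

Fix positive channels $p_1,p_2,\dots$ and numbers $\eps_j>0$ with $\omega_{p_j}(\eps_j)\le1/j$. On $\Mf$ put
\[
D_k(\mu,\nu)=D(\mu,\nu)+\max_{j\le k}|h^{p_j}(\mu)-h^{p_j}(\nu)| .
\]
This is a convex function of the pair $(\mu,\nu)$.

Let $\lambda\in\MMM(X)$ and let $J\subset\Mf$ be a segment. We call $(x,n)$ \emph{$(k,\delta)$-good for $(\lambda,J)$} if there is $\mu\in J$ such that $D(\EEE_n(x),\mu)<\delta$ and
\[
\lambda(\bar B(x,n,\eps_j))<\exp\big(-n(h^{p_j}(\mu)-1/j-\delta)\big)\qquad\text{for }1\le j\le k .
\]
The left side is upper semi-continuous in $(\lambda,x)$. So for fixed $n,k,\delta$ and $J$, being good is an open condition on $(\lambda,x)$.

\begin{lemma}\label{lem:uniform}
Let $\nu,\rho$ be ergodic probability measures, and let $\theta\in J=[\nu,\rho]$. Suppose that $\nu^i\in\Mf$ and $D_k(\nu^i,\theta)\to0$. For all $\delta,\eta>0$ there is $N$ such that the following holds for all large $i$: outside a set of $\nu^i$-measure at most $\eta$, the pair $(x,n)$ is $(k,\delta)$-good for $(\nu^i,J)$ for every $n\ge N$.
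\end{lemma}

\begin{proof}
\emph{Step 1.} We bound the measure of cylinders by a continuous function, using Pinsker's $L^1$ estimate for information and the sandwich argument of~\cite{AC88}. Fix $j\le k$ and write $p=p_j$, $\zeta=\theta^p$ and $\zeta_i=(\nu^i)^p$. Then $\zeta_i\to\zeta$ and $h(\zeta_i)\to h(\zeta)$.

Put $\chi(t)=e^{-t}-1+t$. This function is convex and increasing on $[0,\infty)$, and $\chi(|t|)\le\chi(t)$ for all real $t$. Let $\eta'=\eta/4k$ and $b=\chi(\delta\eta'/4)$. Since $p$ is positive, the function $\gamma(a)=-\log\zeta(a_0\mid a_1\dots a_L)$ is well defined and locally constant. Choose $L$ with $\int\gamma\,d\zeta<h(\zeta)+b$.

For any shift-invariant $\zeta'$, the function $g=-\log\zeta'(a_0\mid a_1a_2\dots)$ has integral $h(\zeta')$. Since $e^{-\gamma}$ sums to $1$ over the first symbol, $\int e^{g-\gamma}\,d\zeta'\le1$. Jensen's inequality gives
\begin{equation}\label{eqn:gibbs}
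\int\gamma\,d\zeta'\ge h(\zeta').
\end{equation}

Let $g_i$ be the function $g$ belonging to $\zeta_i$, and put $v_i=\gamma-g_i$. For large $i$,
\[
\chi\Big(\int|v_i|\,d\zeta_i\Big)\le\int\chi(v_i)\,d\zeta_i\le\int v_i\,d\zeta_i<b ,
\]
so $\int|v_i|\,d\zeta_i<\delta\eta'/4$. By the maximal ergodic inequality, $S_nv_i\le n\delta/4$ for all $n$ outside a set of measure $\eta'$.

Next, $e^{-S_ng_i(a)}=\zeta_i(a_0\dots a_{n-1}\mid a_na_{n+1}\dots)$. Hence
\[
\int\zeta_i[a_0\dots a_{n-1}]\,e^{S_ng_i(a)}\,d\zeta_i(a)\le1 .
\]
By Markov's inequality, the integrand exceeds $e^{n\delta/4}$ on a set of measure at most $e^{-n\delta/4}$. Take $N$ with $\sum_{n\ge N}e^{-n\delta/4}<\eta'$. Outside a set of measure $2\eta'$ we then have
\[
\zeta_i[a_0\dots a_{n-1}]\le\exp(-S_n\gamma(a)+n\delta/2)\qquad\text{for all }n\ge N.
\]

Define the continuous function $u_j(x,a)=\gamma(a)+\log p_{a_0}(x)$. By~\eqref{eqn:ball} and~\eqref{eqn:gibbs}, for these $a$, all $n\ge N$, all $x\in X$ and all $\mu\in\Mf$,
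\begin{equation}\label{eqn:uj}
\nu^i(\bar B(x,n,\eps_j))\le e^{-S_nu_j(x,a)+n/j+n\delta/2},\qquad\int u_j\,d\tilde\mu\ge h^{p_j}(\mu).
\end{equation}

\emph{Step 2.} Now use the channel $p_1\otimes\dots\otimes p_k$, so that all the $u_j$ are defined on one space. Choose $l$ with $2^{1-l}<\delta/2$. Put $u=(\phi_1,\dots,\phi_l,u_1,\dots,u_k)$, with the maximum norm on the target. Let $C$ be the segment $\{\int u\,d\tilde\mu\mid\mu\in J\}$.

The measure $\tilde\theta$ is a convex combination of the ergodic measures $\tilde\nu$ and $\tilde\rho$. So for some $M$, the continuous function $v=\dist(\frac1MS_Mu,C)$ has $\int v\,d\tilde\theta<\delta\eta/8$. The same bound holds for $\tilde\nu^i$ when $i$ is large. By the maximal ergodic inequality, $\frac1nS_nv\le\delta/4$ for all $n$ outside a set of $\tilde\nu^i$-measure $\eta/2$. Since $C$ is convex, outside this set
\[
\dist\big(\tfrac1nS_nu,C\big)\le\tfrac1nS_nv+\frac{2M\|u\|}n<\frac\delta2\qquad\text{for all }n\ge N,
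\]
after increasing $N$ independently of $i$.

Thus for each $n\ge N$ there is $\mu\in J$ with $\|\frac1nS_nu-\int u\,d\tilde\mu\|<\delta/2$. The first $l$ coordinates give $D(\EEE_n(x),\mu)<\delta$. The others, together with~\eqref{eqn:uj}, give the bounds on the Bowen balls. The exceptional sets have total measure at most $2k\eta'+\eta/2=\eta$, and the conclusion depends only on $x$.
\end{proof}

\subsection{The key tool}

We keep the channels $p_j$ and the scales $\eps_j$ fixed. By Lemma~\ref{lem:exact}, the hypothesis of the following proposition holds under \cE. For channels with a single symbol it holds whenever ergodic measures are dense.

\begin{proposition}\label{prop:key}
Suppose that the ergodic measures are $D_k$-dense in $\Mf$ for every $k$. Let $\mu_0,\mu_1,\ldots\in\Mf$, let $\delta_1\ge\delta_2\ge\dots>0$, and let $r$ be a rate. Then there are $m\in\WWW_r(X)$, a set $F$ with $m(F)=1$, and increasing integers $N_k\ge2^k$ with the following property. Put $\lambda=m|_F$. For $\lambda$-almost every $x$, all large $k$, and all $n\in[N_k,N_{k+1}]$, the pair $(x,n)$ is $(k,\delta_k)$-good for $(\lambda,[\mu_{k-1},\mu_k])$.

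Moreover, every forward invariant Borel set of full $\lambda$-measure is conull for $m$.
\end{proposition}

\begin{proof}
Fix a complete metric on $\LLL$. We construct ergodic probability measures $\nu_k$, sets $F_k$ of positive $\nu_k$-measure, and the integers $N_k$. Write $c_k=1/\nu_k(F_k)$, $\lambda_k=c_k\nu_k|_{F_k}$ and $\ell_k=\ell(\nu_k,F_k)$. We require the following, with (2) and (3) only for $k\ge1$.
\begin{enumerate}
\item $D_{k+1}(\nu_k,\mu_k)<\delta_{k+1}/3$.
\item $c_k<r_n$ for all $n\ge N_k$.
\item On a set of $\lambda_k$-measure greater than $1-2^{-k}$, the pair $(x,n)$ is $(k,\delta_k)$-good for $(\lambda_k,[\mu_{k-1},\mu_k])$ for all $n\ge N_k$.
\end{enumerate}
We also construct open sets $\BBB_k\subset\LLL$ with $\ell_k,\ell_{k+1}\in\BBB_k$. Start with any ergodic $\nu_0$ satisfying (1), and put $F_0=X$, $N_0=1$ and $\BBB_0=\LLL$. Suppose that $\nu_k$, $F_k$ and $N_k$ have been chosen.

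\emph{The candidates.} Choose an ergodic $\rho$ with $D_{k+2}(\rho,\mu_{k+1})<\delta_{k+2}/3$. Choose $\beta\in(0,1)$ so small that $\theta=\beta\nu_k+(1-\beta)\rho$ satisfies the same inequality. If $\rho\ne\nu_k$, take ergodic $\nu^i$ with $D_{k+2}(\nu^i,\theta)\to0$, and take $F^i$ from Lemma~\ref{lem:transfer}. If $\rho=\nu_k$, put $\nu^i=\nu_k$ and $F^i=F_k$. In both cases $\ell(\nu^i,F^i)\to\ell_k$, and for large $i$ we have $1/\nu^i(F^i)\le c:=2c_k/\beta$.

\emph{The time $N_{k+1}$.} Apply Lemma~\ref{lem:uniform} to $\nu^i$ and $[\nu_k,\rho]$, with $k+1$ channels, $\delta=\delta_{k+1}/3$ and $\eta=2^{-k-2}/c$. Choose $N_{k+1}>\max(N,N_k,2^{k+1})$ so large that
\[
c<\min\big(r_n,e^{n\delta_{k+1}/3}\big)\qquad\text{for all }n\ge N_{k+1}.
\]
For all large $i$, the pair $(\nu^i,F^i)$ satisfies (1)--(3) at stage $k+1$. This is clear for (1) and (2). For (3), each point of $[\nu_k,\rho]$ is within $\delta_{k+1}/3$ of a point of $[\mu_k,\mu_{k+1}]$ in the metric $D_{k+1}$. Also, the normalised restriction of $\nu^i$ to $F^i$ is at most $c\nu^i$. This costs another $\delta_{k+1}/3$ in the exponent and multiplies the measure of the exceptional set by at most $c$.

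\emph{Preserving stage $k$.} For $k\ge1$, let $\OOO_k$ be the set of $\ell(m,F)\in\LLL$, with $m(F)=1$ and $\lambda=m|_F$, such that
\begin{itemize}
\item $w_n(m,F)<r_n$ for all $n\in[N_k,N_{k+1}]$;
\item on a set of $\lambda$-measure greater than $1-2^{-k}$, the pair $(x,n)$ is $(k,\delta_k)$-good for $(\lambda,[\mu_{k-1},\mu_k])$ for all $n\in[N_k,N_{k+1}]$.
\end{itemize}
Only finitely many $n$ are involved. So the pairs $(\lambda,x)$ in the second condition form an open set $W\subset\MMM(X)\times X$, and the map $\lambda\mapsto(\delta_\lambda\times\lambda)(W)$ is lower semi-continuous. By Lemma~\ref{lem:polish}, $\OOO_k$ is open. It contains $\ell_k$ by (2) and (3), since $w_n(c_k\nu_k,F_k)\le c_k$.

Choose an open $\BBB_k\ni\ell_k$ of diameter less than $2^{-k}$ whose closure lies in $\OOO_k\cap\BBB_{k-1}$. Finally, for any $k\ge0$, put $(\nu_{k+1},F_{k+1})=(\nu^i,F^i)$, where $i$ is so large that (1)--(3) hold and $\ell(\nu^i,F^i)\in\BBB_k$. This completes the induction.

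By completeness, $\ell_k$ converges to a point of $\bigcap_{k\ge1}\OOO_k$. Write this point as $\ell(m,F)$ using Lemma~\ref{lem:polish}. Then $w_n(m,F)<r_n$ for $n\ge N_1$, and the Borel--Cantelli lemma gives the statement about good pairs. The last claim holds because $m=\sum_j\kappa_j$ and $\kappa_j\le f^j_*\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $\alpha\in I(\Phi,\Psi)$ and $\mu\in\Mfa$. Choose $\mu'\in\Mfa$ with $\int\psi_i\,d\mu'\ne0$ for all $i$, and put $\mu(t)=(1-t)\mu+t\mu'\in\Mfa$. Each $\int\psi_i\,d\mu(t)$ is an affine function of $t$ that is not identically zero. So there are $c,t_0\in(0,1)$ with
\[
\Big|\int\psi_i\,d\mu(t)\Big|\ge ct\qquad\text{for }0<t\le t_0\text{ and all }i .
\]
Put $\mu_k=\mu(t_0/(k+1))$. Choose $\delta_k$ decreasing to $0$ so fast that any two measures at distance less than $\delta_k$ give integrals within $k^{-2}$ of each other for every $\ph_i$ and $\psi_i$. By Lemmas~\ref{lem:basic}(3) and~\ref{lem:compare}(2), we can choose positive channels $p_j$ with $h^{p_j}(\mu)\to h(\mu)$. Let $m$, $F$ and $\lambda$ be given by Proposition~\ref{prop:key}.

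For $\lambda$-almost every $x$ we have $\EEE_n(x)\to\mu$. Also, for large $k$ and $n\in[N_k,N_{k+1}]$,
\[
\frac{|S_n\psi_i(x)|}n\ge\frac{ct_0}{k+1}-\frac1{k^2},\qquad\frac{|S_n(\ph_i-\alpha_i\psi_i)(x)|}n\le\frac{1+|\alpha_i|}{k^2}.
\]
Hence $x\in K(\alpha)$. Since $N_k\ge2^k$, we also have $|S_n\psi_i(x)|\to\infty$. The points of $K(\alpha)\cap G_\mu$ with this last property form a forward invariant Borel set, so $m\in\WWW_r(K(\alpha)\cap G_\mu)$. Using channels with a single symbol, the argument so far also proves Remark~\ref{rmk:dense}.

Each $h^{p_j}$ is affine and bounded, so $h^{p_j}(\mu(t))\to h^{p_j}(\mu)$ as $t\to0$. Therefore, for $\lambda$-almost every $x$, every $j$ and every $\xi$,
\[
\liminf_{n\to\infty}\frac1n\big(S_n\xi(x)-\log\lambda(B(x,n,\eps_j))\big)\ge h^{p_j}(\mu)+\int\xi\,d\mu-\frac1j .
\]
Every conull set for $m$ has full $\lambda$-measure. Lemma~\ref{lem:press}(2), with $j\to\infty$, gives $P_m(\xi)\ge h(\mu)+\int\xi\,d\mu$. The reverse inequality is Lemma~\ref{lem:press}(3). This proves~\eqref{eqn:rep}.

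Taking the supremum over $\mu\in\Mfa$, we get
\[
\hT(\alpha,\xi)\le\sup\{P_m(\xi)\mid m\in\WWW_r(K(\alpha))\}\le P_{K(\alpha)}(\xi).
\]
Together with~\eqref{eqn:upper} and monotonicity, this proves~\eqref{eqn:main} and~\eqref{eqn:mainA}.

If $\mu$ attains $\hT(\alpha,\xi)$, then the measure $m$ just constructed attains the supremum in~\eqref{eqn:main}. Conversely, suppose that some $m$ attains that supremum. The set $V$ of Lemma~\ref{lem:press}(3) is non-empty and contained in $\Mfa$, and each of its members attains $\hT(\alpha,\xi)$.

Finally, suppose that entropy is upper semi-continuous. Then $\hT(\alpha,\xi)$ is attained by compactness. The function
\[
(\mu,q)\mapsto h(\mu)+\int\Big(\xi+\sum_iq_i(\ph_i-\alpha_i\psi_i)\Big)\,d\mu
\]
is affine and upper semi-continuous on the compact convex set $\Mf$, and it is affine in $q$. Its $\sup_\mu\inf_q$ is $\hT(\alpha,\xi)$. Its $\inf_q\sup_\mu$ is $\SSS(\alpha,\xi)$, by the variational principle. These are equal by the minimax theorem.\qed

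\subsection{Proof of Theorem~\ref{thm:converse}}

Let $\nu_0\ne\nu_1$ be ergodic and let $\mu=\frac12(\nu_0+\nu_1)$. By Lemma~\ref{lem:exact}, it suffices to prove \cE\ at $\mu$.

Jenkinson~\cite{Je06} showed that for any non-empty compact set of ergodic measures, its closed convex hull is the set of maximising measures of some continuous function. Let $\ph_1$ be such a function for $\{\nu_0,\nu_1\}$, and let $\ph_2$ have different integrals under $\nu_0$ and $\nu_1$. For $\alpha=\int\Phi\,d\mu$ we have $\Mfa=\{\mu\}$ and $K(\alpha)=G_\mu$. The hypothesis therefore gives
\begin{equation}\label{eqn:hyp}
\sup\{P_m(0)\mid m\in\WWW_r(G_\mu)\}=h(\mu)\qquad\text{for every rate }r.
\end{equation}

Suppose that \cE\ fails at $\mu$. By~\eqref{eqn:Ep}, we can choose $s$ with $\sup_ph^p_E(\mu)<s<h(\mu)$. For each $l\in\NN$, choose a channel $q_l$ of mesh less than $1/l$. Choose a closed neighbourhood $U_l\subset\MMM(X)$ of $\mu$ in which every ergodic measure has $h^{q_l}<s$. Let $\CCC_{l,N}$ be the set of $\lambda\in\MMM(X)$ such that, for all $n\ge N$,
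\[
\lambda\{x\mid\EEE_n(x)\in U_l\}=1\qquad\text{and}\qquad\lambda(B(x,n,1/l))\le e^{-ns}\ \text{ for all }x\in X.
\]
This set is compact. We use these countably many sets to find a rate that violates~\eqref{eqn:hyp}.

\emph{No $\lambda\in\CCC_{l,N}$ is dominated by a finite invariant measure.} Otherwise $\lambda$-almost every $x$ is generic for an ergodic measure $\nu_x\in U_l$. The averages of $f^j_*\lambda$ then converge to $\theta=\int\nu_x\,d\lambda(x)$. Lemma~\ref{lem:M} gives the contradiction $s\le h^{q_l}(\theta)=\int h^{q_l}(\nu_x)\,d\lambda(x)<s$.

\emph{Wandering rates diverge uniformly on $\CCC_{l,N}$.} Let $b_{l,N}(n)\le\infty$ be the infimum of $w_n(m,F)$ over conservative ergodic $m$ and sets $F$ with $m|_F\in\CCC_{l,N}$. We claim that $b_{l,N}(n)\to\infty$. Given such a pair, write $\lambda=m|_F$ and
\[
\theta=\sum_{j<n}f^j_*\big(\lambda|_{\{\tau>j\}}\big).
\]
Then $\theta\ge\lambda$, and $\theta$ has mass $w_n(m,F)$. Since $f_F$ preserves $\lambda$,
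\[
f_*\theta-\theta=f^n_*\big(\lambda|_{\{\tau>n\}}\big)-(f_F)_*\big(\lambda|_{\{\tau>n\}}\big),
\]
and this has total variation at most $2\lambda(\tau>n)\le2w_n(m,F)/n$. If $b_{l,N}$ were bounded along a subsequence, we could pass to weak limits of $\theta$ and $\lambda$. This would give a finite invariant measure dominating a member of $\CCC_{l,N}$, which is impossible. The claim follows.

By a diagonal argument there is a rate $r$ with $r_n/b_{l,N}(n)\to0$ for all $l$ and $N$. Fix $s'\in(s,h(\mu))$, with $s'>0$ if $h(\mu)>0$. By~\eqref{eqn:hyp} there are $m\in\WWW_r(G_\mu)$ with $P_m(0)>s'$, and a set $F$ with $w_n(m,F)=O(r_n)$. Normalise so that $\lambda=m|_F$ is a probability measure. We claim that
\[
\underline h_\lambda(x):=\lim_{\eps\to0}\liminf_{n\to\infty}-\frac1n\log\lambda(B(x,n,\eps))>s'
\]
on a set of positive $\lambda$-measure. This is trivial if $s'<0$. Otherwise we use the theorem of Ma and Wen~\cite{MW08} that $\htop Z\le s'$ whenever $\underline h_\lambda\le s'$ on a Borel set $Z$. If such a set had full $\lambda$-measure, then $\bigcup_jf^{-j}Z$ would be conull for $m$ and have entropy at most $s'$. This contradicts $P_m(0)>s'$.

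So there are $l$, $N$ and a set $F'\subset F$ of positive measure such that $\lambda(B(x,n,2/l))\le e^{-ns'}$ and $\EEE_n(x)\in U_l$ for all $x\in F'$ and $n\ge N$. After increasing $N$, we have $m|_{F'}/m(F')\in\CCC_{l,N}$. But then
\[
w_n(m,F)\ge w_n(m,F')\ge m(F')\,b_{l,N}(n),
\]
which is not $O(r_n)$. This contradiction proves \cE.\qed

\subsection{Proof of Theorem~\ref{thm:div}}

Condition \cE\ holds by Proposition~\ref{prop:E}, and entropy is upper semi-continuous, so $\hT=\SSS$ on $A$. Put $s=\inf_{\alpha\in A}\hT(\alpha,\xi)$. By~\eqref{eqn:upper}, it suffices to find $m\in\WWW_r(K'(A))$ with $P_m(\xi)\ge s$.

Since $A$ is compact and connected, there is a sequence $\alpha^k\in A$ with $|\alpha^k-\alpha^{k-1}|\to0$ whose set of limit points is $A$. Let $\mu_k$ attain $\hT(\alpha^k,\xi)$. By \cQ, each $\int\psi_i\,d\mu$ is positive on the compact set $\bigcup_{\alpha\in A}\Mfa$, and hence bounded below there. So for $\mu\in[\mu_{k-1},\mu_k]$:
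\begin{itemize}
\item the integrals $\int\psi_i\,d\mu$ are bounded below by a positive constant independent of $k$;
\item the ratio $\int\ph_i\,d\mu/\int\psi_i\,d\mu$ lies between $\alpha^{k-1}_i$ and $\alpha^k_i$;
\item $h(\mu)+\int\xi\,d\mu\ge s$.
\end{itemize}

By Lemmas~\ref{lem:compare}(3) and~\ref{lem:basic}(3), choose positive channels $p_j$ with $h^{p_j}\ge h-1/j$ on $\Mf$. Apply Proposition~\ref{prop:key} with $\delta_k=1/k$. For $\lambda$-almost every $x$, the sums $S_n\psi_i(x)$ grow linearly, and $\AAA_n(x)-\alpha^k\to0$ as $k\to\infty$, uniformly for $n\in[N_k,N_{k+1}]$. So $x$ lies in a forward invariant Borel subset of $K'(A)$, and $m\in\WWW_r(K'(A))$. Moreover, for every $j$,
\[
\liminf_{n\to\infty}\frac1n\big(S_n\xi(x)-\log\lambda(B(x,n,\eps_j))\big)\ge s-\frac2j .
\]
Lemma~\ref{lem:press}(2) gives $P_m(\xi)\ge s$.\qed

\end{document}
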